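\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Dom}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\GD}{{\Gamma_{\mathrm D}}}
\newcommand{\HD}{H^1_{\GD}}
\newcommand{\Lpot}{L^2_{\rm pot}}
\newcommand{\by}{\overline y}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Convergence rates in the stochastic homogenization\\ of a scalar viscoelastic model with dry friction}
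\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hudson, Legoll and Leli\`evre identified the homogenized limit of a random viscoelastic model with hysteresis, in the sense of weak two--scale convergence. For random checkerboards, and with no further assumption on the non--smooth dissipation potential, this article proves strong convergence with explicit rates. Up to logarithms, the error in the Dirichlet problem is $O(\eps^{1/4})$ in every dimension, and $1/4$ is the best exponent in dimension one. Under affine loading, the error has the optimal order $\eps^{1/2}$ when $d\ge3$, and also when $d=2$ if the parameters are Lipschitz functions of Gaussian variables. For dry friction, an algebraic rate holds uniformly in the loading speed, down to the rate--independent limit.
\end{abstract}

\section{Introduction}

When a solid with internal friction is loaded and unloaded, its stress--strain curve encloses a loop. If the friction is dry, the loop survives however slowly the experiment is run. To describe this behaviour in filled rubber, Hudson, Legoll and Leli\`evre~\cite{HLL} studied a material whose stress is the sum of a linear elastic part and a subgradient of a convex dissipation potential $\psi$, both of which vary randomly on a small scale $\eps$. They proved that the strain two--scale converges, weakly and in the mean, to the solution of a homogenized system with a corrector. Our purpose is to estimate the error made when the material is replaced by this system.

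The related results for inelastic random media that we know of are also qualitative. They cover plasticity and other rate--independent systems~\cite{Heida,HS,NV}, viscoplasticity~\cite{HN} and gradient flows~\cite{HNV}; see~\cite{Vis} for periodic Kelvin--Voigt materials. For elastoplastic networks, representative volume approximations are shown to converge in~\cite{HJNSV}, where the rate is studied numerically.

More is known for static nonlinear equations. Armstrong and Smart~\cite{AS} and Armstrong and Mourrat~\cite{AM} obtain a small algebraic rate when the flux is a Lipschitz and strongly monotone function of the gradient. Fischer and Neukamm~\cite{FN} and Clozeau and Gloria~\cite{CG} obtain optimal rates when the flux is differentiable and depends regularly on a random field with a spectral gap. These last works, like~\cite{AFK}, rest on linearizing the equation. None of them applies to dry friction, for which the stress is a multivalued function of the strain rate.

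We obtain explicit exponents, depending only on the dimension, for all the constitutive laws allowed in~\cite{HLL} and for any distribution of independent cells. Several of the exponents are optimal. In place of linearization we use the following observation. Any $k$ observables of a medium with $n$ cells can be brought to prescribed typical values by changing about $\sqrt{kn}$ cells. Averaging the solutions for the modified media, and using convexity, we find approximate correctors which have no low frequencies at all. These can be used as if the medium were periodic.

The probabilistic tools are due to Talagrand~\cite{Tal}, Maurey~\cite{Mau} and Marton~\cite{Mar}. Concentration was combined with counting to bound a systematic error by Alexander~\cite{Alex}, and with hole filling to bound correctors in~\cite{GNO,FN}. We also borrow the unfolding of~\cite{NV,HNV}, the use of a convex duality gap from~\cite{AM,HLL}, and the approach to boundary regularity of Savar\'e~\cite{Sav}.

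Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:setting} reduces the error estimate to the construction of approximate solutions in a periodized medium. Section~\ref{sec:cell} studies the cell problem, Section~\ref{sec:rate} derives the rates, and Section~\ref{sec:slow} treats slow loading.

\section{Constitutive assumptions and main results}\label{sec:model}

\subsection{A one--dimensional example}\label{sec:example}

The central limit theorem suggests an error of order $\eps^{1/2}$ in dimension one. We first show that a non--smooth potential can make the error much larger.

Take a bar $(0,1)$ made of independent cells of length $\eps$, with displacement $y$ satisfying $y=\frac32tx$ at $t=0$ and at both ends, for $t\in[0,1]$. The stress $\sigma(t)$ is constant in space and
\[
\sigma\in\partial\psi(D_x\dot y)+D_xy,\qquad \psi(\xi)=\tfrac12\xi^2+\mu(\xi-b)_+ .
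\]
In each cell, $(b,\mu)$ equals $(2,6)$ or $(1,4+s)$ with equal probability, where $\Pr[s\le r]=r^k$ on $[0,1]$ and $k\ge1$ is fixed. Since $\Ex[b]=\frac32$, the homogenized solution has microscopic strain rate $b$; the constant stress $5$ is admissible.

The error in the strain rate is $w=D_x\dot y-b$. Set $z=\int_0^tw$, $J(t)=\int_0^1(w^2+z^2)\,dx$ and $\vartheta=b(1+t)+\mu-5-t$. Then $\vartheta=s$ where $b=1$, and $\vartheta\ge3$ elsewhere. The constitutive law gives
\[
\sigma-5-t\le w+z+\vartheta,\qquad\text{with equality where }w>0 .
\]
Let $r=\eps^{1/(2k)}$ with $\eps$ small. By the central limit theorem and Chebyshev's inequality, with probability bounded below we have
\[
\int_0^1w\,dx=\frac32-\int_0^1b\,dx\ge c\sqrt\eps,\qquad
|\{\vartheta\le r\}|\ge c\sqrt\eps,\qquad |\{\vartheta\le3r\}|\le C\sqrt\eps .
\]
If $\sigma-5-t\ge2r$, then $w+z\ge r$ on $\{\vartheta\le r\}$. Otherwise $\{w>0\}\subset\{\vartheta\le3r\}\cup\{z\le-r\}$, and the Cauchy--Schwarz inequality gives $c\eps\le J\,(C\sqrt\eps+J/r^2)$. In both cases $J\ge cr^2\sqrt\eps$. Hence
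\begin{equation}\label{eq:example}
\Ex\int_0^1\!\!\int_0^1w^2\,dx\,dt\ge\frac12\,\Ex\int_0^1J\,dt\ge c\,\eps^{1/2+1/k}.
\end{equation}
The mismatch between the bar and the imposed elongation is absorbed by a few weak cells, each of which deforms by a large amount.

\subsection{General model}

\subsubsection{Assumptions on randomness}

Let $Z=(Z_z)_{z\in\Z^d}$ be independent and identically distributed in a Polish space $\mathcal S$. Let $q$ be independent of $Z$ and uniform in $Q=[0,1)^d$, and write $\omega=(Z,q)\in\Omega$. The maps $\mathsf T_x\omega=(Z_{z+\cdot},q+x-z)$, where $z=\lfloor q+x\rfloor$, form an ergodic dynamical system. For a function $f$ on $\Omega\times\R^d$ we set
\[
[f]_\eps(\omega,x)=f(\mathsf T_{x/\eps}\omega,x).
\]

\subsubsection{Constitutive laws}

The coefficients are $A=A_{Z_0}(q)$ and $\psi=\psi_{Z_0}(q,\cdot)$, where $A_s(q)$ and $\psi_s(q,\xi)$ are Borel in all variables and $Q$--periodic in $q$. The following conditions are those of~\cite{HLL}.

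\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Assumptions on $A$ and $\psi$.} There are $0<\lambda\le\Lambda$ such that, for all $s$ and $q$,
\begin{itemize}[nosep]
\item $A_s(q)$ is a symmetric matrix with eigenvalues in $[\lambda,\Lambda]$;
\item $0=\psi_s(q,0)\le\psi_s(q,\xi)\le\Lambda(1+|\xi|^2)$, and $\xi\mapsto\psi_s(q,\xi)-\frac\lambda2|\xi|^2$ is convex.
\end{itemize}
\end{minipage}}\end{center}

The main example is the dry friction law
\begin{equation}\label{eq:dry}
\psi(\xi)=\tfrac12\nu|\xi|^2+\mu|\xi|,
\end{equation}
with bounded random coefficients $\nu\ge\lambda$ and $\mu\ge0$. Some exponents improve under the following optional condition.
\begin{itemize}
\item[(G)] $Z_0$ is a standard Gaussian vector, $|A_s-A_{s'}|\le\Lambda|s-s'|$, and the Hausdorff distance between $\partial\psi_s(q,\xi)$ and $\partial\psi_{s'}(q,\xi)$ is at most $\Lambda|s-s'|(1+|\xi|)$.
\end{itemize}
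For instance, (G) covers~\eqref{eq:dry} with scalar parameters $A,\nu,\mu$ that are independent and uniformly distributed on intervals.

\subsubsection{Evolution problem}

Let $\Dom\subset\R^d$ be a bounded Lipschitz domain. Let $\GD$ be the closure of a non--empty relatively open part of $\partial\Dom$, with $\mathcal H^{d-1}(\GD\cap B_r(x))\ge cr^{d-1}$ for $x\in\GD$ and $r\le1$. If $d=1$, we take $\Dom=(0,1)$ and $\GD=\{0,1\}$. Let $\HD$ be the closure in $H^1(\Dom)$ of the smooth functions vanishing near $\GD$. Explicit exponents are obtained in the following geometries, the second of which is the loading experiment of~\cite[Section~2.5]{HLL}.
\begin{itemize}
\item[(B)] Either $\GD=\partial\Dom$, or $\Dom$ is a box and $\GD$ is a pair of opposite faces.
\end{itemize}

Fix $T\ge1$ and a loading $\by\in H^1(0,T;H^2(\Dom))$. The displacement $y^\eps\in\by+H^1(0,T;\HD)$ satisfies $y^\eps(0)=\by(0)$ and
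\[
\sigma^\eps\in\partial[\psi]_\eps(D_x\dot y^\eps)+[A]_\eps D_xy^\eps,\qquad
\int_\Dom\sigma^\eps\cdot D_xu\,dx=0\quad\text{for all }u\in\HD .
\]
The homogenized system is posed for a deterministic $y^\star\in\by+H^1(0,T;\HD)$ and a corrector $\theta\in H^1(0,T;L^2(\Dom;\Lpot(\Omega)))$, where $\Lpot(\Omega)$ is the closure of the stochastic gradients $D_\omega f$. It requires that $y^\star(0)=\by(0)$, that $\theta(0)=0$, and that some stress
\[
S\in\partial\psi(D_x\dot y^\star+\dot\theta)+A(D_xy^\star+\theta)
\]
be orthogonal to both $D_x\HD$ and $L^2(\Dom;\Lpot(\Omega))$.

Theorems~1 and~2 of~\cite{HLL} state that both problems have unique solutions, and that $(y^\eps,D_xy^\eps)$ two--scale converges to $(y^\star,D_xy^\star+\theta)$. This means weak convergence in $L^2((0,T)\times\Omega\times\Dom)$ after the substitution $\omega\mapsto\mathsf T_{-x/\eps}\omega$.

\subsection{Main results}

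We estimate the strong error
\[
\Err_\eps^2=\Ex\int_0^T\!\!\int_\Dom\big|D_x\dot y^\eps-D_x\dot y^\star-[\dot\theta]_\eps\big|^2+|\dot y^\eps-\dot y^\star|^2\,dx\,dt ,
\]
which also controls the errors in strain and displacement uniformly in time.

\begin{theorem}\label{th:main}
For $0<\eps\le\frac12$ we have
\[
\Err_\eps\le C\,\eps^\alpha\,|\log\eps|^C,
\]
with $C$ independent of $\eps$ and with the following exponents.
\begin{enumerate}[label=(\roman*)]
\item In all cases, the bound holds for some $\alpha>0$.
\item Under {\rm(B)}, $\alpha=\frac14$ if $d=1$ and $\alpha=\frac d{2d+4}$ if $d\ge2$. If also {\rm(G)} holds, $\alpha=\frac d{2d+2}$.
\item If $\GD=\partial\Dom$ and $\by$ is affine in $x$, then $\alpha=\min\{\frac12,\frac d{d+3}\}$. If also {\rm(G)} holds and $d\ge2$, $\alpha=\frac12$.
\item If {\rm(B)} holds, $d\ge2$ and $D_\xi\psi$ is uniformly Lipschitz in $\xi$, then any $\alpha<\min\{\frac12,\frac d{d+4}\}$ is admissible. If also {\rm(G)} holds, any $\alpha<\frac12$ is admissible.
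\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
\begin{enumerate}[label=(\roman*)]
\item Let $d=1$. For each $\alpha>\frac14$ there are a medium and an affine loading such that $\Err_\eps\ge c\eps^\alpha$ for all small $\eps$.
\item Let $d\ge2$, $\Dom=(0,1)^d$, $\GD=\partial\Dom$, and let $\by$ be affine in $x$. For every medium with $\theta\not\equiv0$, we have $\Err_\eps\ge c\eps^{1/2}$.
\end{enumerate}
\end{theorem}

Part (i) is~\eqref{eq:example}. Thus $\frac14$ is the best exponent valid in all dimensions. Moreover, the exponents in Theorem~\ref{th:main}(iii) are optimal for $d=1$ and $d\ge3$, and for $d=2$ under (G). The case $d\ge3$ includes the finite--state checkerboards of~\cite{HLL}.

Our last result shows that homogenization commutes with the slow loading limit.

\begin{theorem}\label{th:slow}
Let $\psi$ be given by~\eqref{eq:dry}, and let $\by\in H^2(0,1;H^2(\Dom))$ with $\by(0)=0$. Let $y^\eps_\delta$, $y^\star_\delta$ and $\theta_\delta$ correspond to the loading $\by(\delta t)$. There are $\alpha>0$ and $C$ such that, for all $\delta\in(0,1]$ and $\eps\in(0,\frac12]$,
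\[
\sup_{0\le t\le1/\delta}\big\|D_xy^\eps_\delta-D_xy^\star_\delta-[\theta_\delta]_\eps\big\|_{L^2(\Omega\times\Dom)}\le C\eps^\alpha .
\]
In the time variable $\delta t$, these fields converge as $\delta\to0$ to solutions of the rate--independent problems with $\nu=0$, which satisfy the same bound.
\end{theorem}

\subsection{Discussion}

Compared with~\cite{HLL}, we assume independence instead of ergodicity, one more space derivative of the loading, and a mild thickness condition on $\GD$. The constitutive assumptions are unchanged.

We do not determine the optimal exponent in every case. For $d\ge2$ and non--affine loading, we do not know whether the exponents below $\frac12$ in Theorem~\ref{th:main} can be improved. The same is true of the exponent $\frac25$ for affine loading when $d=2$ and (G) fails.

\section{Functional analytic setting}\label{sec:setting}

Unless stated otherwise, $c$ and $C$ depend only on $d,\lambda,\Lambda,\Dom,\GD$ and, in case (iv), on the Lipschitz constant of $D_\xi\psi$. In particular they do not depend on $T$. We set $\mathcal K=1+\|\by\|^2_{H^1(0,T;H^2(\Dom))}$.

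\subsection{The duality gap}

The map $\partial\psi$ is strongly monotone with constant $\lambda$. If $\tau\in\partial\psi(v)$, then $\tau\cdot v\ge\lambda|v|^2$ and $|\tau|\le C(1+|v|)$. The Legendre--Fenchel transform $\psi^*$ has a $\lambda^{-1}$--Lipschitz gradient. We measure the failure of the constitutive law by
\[
j(w,\zeta)=\psi(w)+\psi^*(\zeta)-w\cdot\zeta\ \ge\ \tfrac\lambda2|w-D\psi^*(\zeta)|^2 .
\]
The growth conditions give $j(w,\zeta)\le C(1+|w|^2+|\zeta|^2)$ and $|\zeta|^2\le C(1+|w|^2+j(w,\zeta))$. Expanding $\psi^*$ to first order, and using the local Lipschitz bound on $\psi$, we get
\begin{equation}\label{eq:jpert}
j(w+g,\zeta+g')\le2j(w,\zeta)+C|g'|^2+C(1+|w|+|\zeta|+|g|)\,|g| .
\end{equation}
If $D\psi$ is Lipschitz, the right--hand side may be replaced by $4j(w,\zeta)+C|g'|^2+C|g|^2$, and $|\zeta-D\psi(w)|^2\le Cj(w,\zeta)$. Finally, if $\tau\in\partial\psi(v)$, then $j(v,\tau)=0$ and so
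\begin{equation}\label{eq:four}
\tfrac\lambda2|w-v|^2\le j(w,\tau)\le j(w,\tau)+j(v,\zeta)=j(w,\zeta)+(w-v)\cdot(\zeta-\tau).
\end{equation}

Consider next a history $\sigma\in\partial\psi(\dot e)+Ae$ at one material point, and set $\mathfrak n=\int_0^T(|e|^2+|\dot e|^2)$. We have $\sigma\cdot e\ge\frac\lambda2|e|^2-C(1+|\dot e|^2)$ and $\int_0^T\sigma\cdot\dot e\ge\lambda\int_0^T|\dot e|^2-C|e(0)|^2$. Hence, for some $K_0=K_0(\lambda,\Lambda)$,
\begin{equation}\label{eq:coercive}
\begin{gathered}
\int_0^T\sigma\cdot(e+K_0\dot e)\ge c\,\mathfrak n-C(T+|e(0)|^2),\\
\int_0^T|\sigma|^2\le C(\mathfrak n+T),\qquad\sup_t|e|^2\le|e(0)|^2+\mathfrak n .
\end{gathered}
\end{equation}

\subsection{An abstract evolution problem}

Suppose that the coefficients are defined on a finite measure space $M$. Given a closed subspace $\V\subset L^2(M)^d$ and $G\in H^1(0,T;L^2(M)^d)$, consider
\begin{equation}\label{eq:P}
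E(0)=G(0),\qquad E-G\in\V,\qquad S\in\V^\perp,\qquad S\in\partial\psi(\dot E)+AE .
\end{equation}
For given $E$, the last three conditions say that $\dot E$ minimizes $V\mapsto\int_0^T\!\int_M(\psi(V)+AE\cdot V)$ over $\dot G+L^2(0,T;\V)$, with multiplier $S$. The minimizer is a Lipschitz function of $E$ at each time. As in~\cite[Section~4]{HLL}, the contraction principle gives a solution, and $E$ is unique.

Testing with $\dot E-\dot G$, first on $(0,T)$ and then at a fixed time, gives the following bound in $L^2(M)$:
\begin{equation}\label{eq:apriori}
\|\dot E(t)\|^2+\|E(t)\|^2+\|S(t)\|^2\le CT^C\Big(|M|+\|G(0)\|^2+\|\dot G(t)\|^2+\int_0^T\|\dot G\|^2\Big).
\end{equation}

\subsection{Unfolding and periodization}

Let $N\ge4$ be a power of two, $n=N^d$ and $\Tor=(\R/N\Z)^d$. The periodized medium is $\Omega_N=\mathcal S^n\times\Tor$, with independent $Z_z$ and uniform $q$. Its coefficients are $A_{Z_{\lfloor q\rfloor}}(q)$ and $\psi_{Z_{\lfloor q\rfloor}}(q,\cdot)$, its shifts are $\mathsf T_x(Z,q)=(Z,q+x)$, and $\Lpot(\Omega_N)$ consists of the gradients in $q$. We set $\Omega_\infty=\Omega$ and write $\av\cdot$ for the mean over $\Omega_N$. For finite $N$,
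\[
X\lesssim Y\quad\text{means}\quad X\le C(T\log N)^C\,Y .
\]

Define $D^\eps$ by $[D^\eps u]_\eps=D_x[u]_\eps$, so that $D^\eps=D_x+\eps^{-1}D_q$ for finite $N$. On $M=\Omega_N\times\Dom$, with $G=D_x\by$, we solve~\eqref{eq:P} for the two spaces
\[
\V_\eps=\{D^\eps u:[u]_\eps\in L^2(\Omega_N;\HD)\},\qquad
\V_0=D_x\HD\oplus L^2(\Dom;\Lpot(\Omega_N)).
\]
The first solution is $E^\eps=D^\eps\mathsf y^\eps$, with stress $S^\eps$, where $[\mathsf y^\eps]_\eps$ is the displacement in the medium $\Omega_N$. The second is denoted $(E,S)$, and $\av E=D_xy^0$ with $y^0-\by\in\HD$. With norms in $L^2((0,T)\times\Omega_N\times\Dom)$, let
\[
\Err_{\eps,N}^2=\|\dot E^\eps-\dot E\|^2+\|\dot{\mathsf y}^\eps-\dot y^0\|^2,\qquad\text{so that}\quad\Err_{\eps,\infty}=\Err_\eps .
\]

\begin{lemma}\label{lem:stab}
Let $N\le\infty$. If $\hat V=D_x\dot y^0+D^\eps\hat u$, where $[\hat u]_\eps$ takes values in $\HD$, and if $\hat S\in L^2(0,T;\V_\eps^\perp)$, then
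\[
\Err_{\eps,N}^2\le CT^2\Big(\int_0^T\!\!\int_\Dom\av{j(\hat V,\hat S-AE)}+\|\hat V-\dot E\|^2+\|\hat u\|^2\Big).
\]
\end{lemma}

\begin{proof}
Use~\eqref{eq:four} with $(v,\tau)=(\dot E^\eps,S^\eps-AE^\eps)$ and $(w,\zeta)=(\hat V,\hat S-AE)$. Since $\hat V-\dot E^\eps$ is orthogonal to $\hat S-S^\eps$,
\[
\tfrac\lambda2\|\hat V-\dot E^\eps\|^2\le\int_0^T\!\!\int_\Dom\av{j(\hat V,\hat S-AE)}+\big(\hat V-\dot E,A(E^\eps-E)\big)-\big(\dot E^\eps-\dot E,A(E^\eps-E)\big).
\]
The last inner product is non--negative, and $\|E^\eps-E\|\le T\|\dot E^\eps-\dot E\|$. Young's inequality then bounds $\|\dot E^\eps-\dot E\|$. Poincar\'e's inequality for $[\dot{\mathsf y}^\eps-\dot y^0-\hat u]_\eps$ bounds the other term.
\end{proof}

It suffices to treat finite $N$ of order $1/\eps$. Set $L_0=16(1+\diam\Dom)$ and
\[
\mathsf e(N)=\sup\{\Err_{\eps,N}:L_0/2\le\eps N\le2L_0\},\qquad\mathbf U^\eps=(\dot{\mathsf y}^\eps,\dot E^\eps).
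\]
For $\eps\le1$, the value of $\mathbf U^\eps$ at $(t,x)$ is a function of $q$ modulo $\Z^d$ and of the $Z_{\lfloor q\rfloor+z}$ with $|z|_\infty\le L_0/(16\eps)$. This function does not depend on $N$. So, for $\eps,\eps'\in[L_0/(2N),1]$, the norm $\|\mathbf U^\eps-\mathbf U^{\eps'}\|$ is the same in $\Omega_N$ as in $\Omega$. In particular, in $\Omega$,
\begin{equation}\label{eq:cauchy}
\|\mathbf U^\eps-\mathbf U^{\eps/2}\|\le2\,\mathsf e(N)\qquad\text{if }L_0\le\eps N<2L_0 .
\end{equation}
If $\mathsf e(N)$ is summable over powers of two, then $\mathbf U^{2^{-k}\eps}$ converges strongly as $k\to\infty$. The weak convergence proved in~\cite{HLL} identifies the limit, and therefore
\begin{equation}\label{eq:reduce}
\Err_\eps\le2\sum_{N\ge L_0/\eps}\mathsf e(N).
\end{equation}

\section{Estimates for the cell problem}\label{sec:cell}

In this section $d\ge2$, $N<\infty$, and $\xi\in H^1(0,T)^d$ is a deterministic strain history. Let $(e,\sigma)$ solve~\eqref{eq:P} on $\Omega_N$ with $\V=\Lpot(\Omega_N)$ and $G=\xi$. Write $v=\dot e=\dot\xi+D_q\phi$ with $\int_\Tor\phi=0$, and let $\Ex$ denote expectation in $Z$.

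By uniqueness, $e$ is invariant under the lattice shifts $(Z,q)\mapsto(Z_{\cdot+z},q-z)$. We take $\sigma$ invariant too, which can be arranged by averaging over these shifts. The statements below hold for almost every $t$, and for $Z$ in a set of full measure which may depend on $t$. Set
\begin{gather*}
\Xi(t)=1+|\xi(0)|^2+|\dot\xi(t)|^2+\int_0^T|\dot\xi|^2,\qquad c_0=T+|\xi(0)|^2,\\
\mathfrak m(t)=c_0+|v(t)|^2+\int_0^T(|e|^2+|v|^2),\qquad m_z(t)=\int_{z+Q}\mathfrak m(t)\,dq .
\end{gather*}
Applying~\eqref{eq:apriori} for each $Z$, we obtain
\begin{equation}\label{eq:cellapriori}
\fint_\Tor\mathfrak m(t)+|\sigma(t)|^2\,dq\le CT^C\,\Xi(t).
\end{equation}
We treat both kinds of randomness together, by setting
\[
\begin{array}{llll}
\mathsf d(s,s')=\mathbf 1_{s\ne s'},&p=2,&a=d/2&\text{in general},\\[1mm]
\mathsf d(s,s')=\min\{1,|s-s'|\},&p=\infty,&a=d&\text{under (G)}.
\end{array}
\]
In both cases $a=d(1-1/p)$, $|A_s-A_{s'}|\le C\mathsf d$, and $\partial\psi_s(w)$ and $\partial\psi_{s'}(w)$ are within Hausdorff distance $C\mathsf d\,(1+|w|)$. We write $\|\cdot\|_p$ for $\ell^p$ norms of sequences.

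\subsection{Modifying the medium}

\begin{lemma}\label{lem:sens}
Let primed quantities refer to a configuration $Z'$, and all others, including $j$, to $Z$. Then, at time $t$,
\[
\int_\Tor|v'-v|^2+j(v',\sigma'-Ae)\,dq\lesssim\sum_zm_z(t)\,\mathsf d(Z_z,Z'_z)^2 .
\]
\end{lemma}

\begin{proof}
Regard $\mathsf d=\mathsf d(Z_z,Z_z')$ as a function on $\Tor$. The vector $\sigma-Ae$ is within $C\mathsf d\,(1+|v|)$ of $\partial\psi'(v)$, and $\int_\Tor(\sigma-\sigma')\cdot(v-v')=0$. Strong monotonicity of $\partial\psi'$ gives, at time $t$ and at almost every other time,
\[
\lambda\int_\Tor|v-v'|^2\le-\int_\Tor A'(e-e')\cdot(v-v')+C\int_\Tor\mathsf d\sqrt{\mathfrak m}\,|v-v'| .
\]
The first term on the right has a non--positive integral over $(0,T)$, and $\int_0^T\mathfrak m(s)\,ds\le2T\,\mathfrak m(t)$. Hence $\int_0^T\!\int_\Tor|v-v'|^2\lesssim\int_\Tor\mathsf d^2\mathfrak m(t)$, and the same bound holds for $\int_\Tor|e(t)-e'(t)|^2$. The inequality at time $t$ now bounds $v(t)-v'(t)$.

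Finally, $\sigma'-Ae$ is within $C\mathsf d\,(1+|v'|+|e|)+C|e-e'|$ of $\partial\psi(v')$. The bound on $j$ follows from~\eqref{eq:jpert} with $g=0$, since $\mathsf d\le1$.
\end{proof}

For a compact set $B\subset\mathcal S^n$, let $\varrho_B(Z)$ be the Euclidean distance from $Z$ to $B$ under (G). In the general case, let
\[
\varrho_B(Z)=\sup_{m\ge0,\ \|m\|_2\le1}\ \min_{Z'\in B}\ \sum_zm_z\mathbf 1_{Z_z\ne Z'_z}.
\]
The inequalities of Maurey~\cite{Mau} and Talagrand~\cite[Theorem~4.1.1]{Tal} state, respectively, that
\begin{equation}\label{eq:talagrand}
\Ex\exp(\varrho_B^2/4)\le1/\Pr[B].
\end{equation}

\begin{lemma}\label{lem:pin}
Let $Y:\mathcal S^n\to[-1,1]^k$ be measurable. For $Z$ outside an event of probability at most $n^{-4k}$, and for each $m\in[0,\infty)^n$, there are finitely many configurations $Z^i$ and convex weights $\pi_i$ with
\[
\Big\|\sum_i\pi_iY(Z^i)-\Ex Y\Big\|_\infty\le n^{-4},\qquad
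\sum_i\pi_i\sum_zm_z\,\mathsf d(Z_z,Z^i_z)^2\le C(k\log n)^{1-1/p}\|m\|_p .
\]
The $Z^i$ can be taken in any given set of full measure.
\end{lemma}

\begin{proof}
Cut $[-1,1]^k$ into $(2n^4)^k$ cubes of side $n^{-4}$. Let $\pi_i$ be the probability that $Y$ lies in the $i$th cube, and discard the cubes with $\pi_i=0$. Inside the preimage of this cube and the given set, choose a compact $B_i$ with $\Pr[B_i]\ge\pi_i/2$. Any choice of $Z^i\in B_i$ satisfies the first bound.

By Jensen's inequality and~\eqref{eq:talagrand}, $\Ex\exp(\frac14\sum_i\pi_i\varrho_{B_i}^2)\le2(2n^4)^k$. Thus $\sum_i\pi_i\varrho_{B_i}^2\le Ck\log n$ outside an event of probability $n^{-4k}$. By the definition of $\varrho$, some $Z^i\in B_i$ satisfies $\sum_zm_z\mathsf d(Z_z,Z_z^i)^2\le\|m\|_p\,\varrho_{B_i}^{2-2/p}$. A second use of Jensen's inequality concludes the proof.
\end{proof}

\subsection{The energy does not concentrate}

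\begin{lemma}\label{lem:moment}
We have $\mathsf M(t):=(\Ex\|m(t)\|_p^2)^{1/2}\lesssim n^{1/p}\,\Xi(t)$.
\end{lemma}

\begin{proof}
Let $\ell$ and $K$ be powers of two with $L=K\ell\le N$. Partition $\Tor$ into dyadic cubes $b$ of side $\ell$, and set $X_b=\ell^d|\fint_bv-\dot\xi|^2$. We bound $X$ in terms of $m$, and then $m$ in terms of a small multiple of $X$.

\step1{Concentration}
By invariance, $\Ex\fint_bv=\dot\xi$. Given a set $I$ of $k$ cubes, apply Lemma~\ref{lem:pin} to $(\fint_bv)_{b\in I}$, normalized by the bound $|\fint_bv|^2\lesssim n\Xi$ from~\eqref{eq:cellapriori}. With Lemma~\ref{lem:sens}, this gives
\[
\sum_{b\in I}X_b\lesssim\sum_i\pi_i\int_\Tor|v-v(Z^i)|^2+\Xi\lesssim k^{1-1/p}\|m\|_p+\Xi .
\]
There are at most $n^k$ such sets. So this holds for all $I$ and $k$ at once, outside an event of probability $Cn^{-3}$. The $k$th largest $X_b$ is then $\lesssim k^{-1/p}(\|m\|_p+\Xi)$, whence $\|X\|_p\lesssim\|m\|_p+\Xi$. On the exceptional event we use $\|X\|_1\lesssim n\Xi$. Thus
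\begin{equation}\label{eq:X}
(\Ex\|X(t)\|_p^2)^{1/2}\lesssim\mathsf M(t)+\Xi(t).
\end{equation}

\step2{Hole filling}
Write $e=D_qw$ on $\R^d$, and consider the function $\mathbf w=(\dot w(t),w(\cdot),\dot w(\cdot))$ with values in $\R\times L^2(0,T)^2$. Then $\mathfrak m(t)=c_0+|D_q\mathbf w|^2$. The field $\mathbf f=(\sigma(t),K_1\sigma(\cdot),K_1K_0\sigma(\cdot))$ is divergence--free. Since $\sigma\cdot v\ge\frac\lambda2|v|^2-C|e|^2$, the bounds~\eqref{eq:coercive} show that, for $K_1=K_1(\lambda,\Lambda)$ large,
\[
\mathbf f\cdot D_q\mathbf w\ge c\,\mathfrak m-Cc_0,\qquad|\mathbf f|^2\le C\mathfrak m .
\]
Testing with $\zeta^2(\mathbf w-\mathbf c)$, for a cut--off $\zeta$ and a constant $\mathbf c$, gives
\begin{equation}\label{eq:cacc}
\int\zeta^2\mathfrak m\le C\int|D\zeta|^2|\mathbf w-\mathbf c|^2+Cc_0\int\zeta^2 .
\end{equation}
For concentric cubes of sides $r$ and $2r$, Poincar\'e's inequality on the annulus yields $\int_{Q_r}\mathfrak m\le C\int_{Q_{2r}\setminus Q_r}\mathfrak m+Cc_0r^d$. Hence $\int_{Q_r}\mathfrak m\le2^{-\gamma}\int_{Q_{2r}}\mathfrak m+Cc_0r^d$ for some $\gamma=\gamma(d,\lambda,\Lambda)\in(0,1]$.

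For a dyadic cube $B$ of side $L$, let $I_B=\int_B\mathfrak m$ and $I_B^+=\int_{3B}\mathfrak m$. Iterating, we get $m_z\le CL^{-\gamma}I_B^+$ for $z\in B$. Since also $\sum_{z\in B}m_z=I_B$, in both cases $p=2$ and $p=\infty$ we have
\begin{equation}\label{eq:hole}
\|m\|_p\le CL^{-\gamma/2}\|I\|_p .
\end{equation}

\step3{Conclusion}
Let $\Pi$ denote averaging over the cubes $b$, and let $\mathbf c$ be the mean of $\mathbf w$ on $3B$. Ne\v cas' inequality $\|\mathbf w-\mathbf c\|_{L^2}\le C\|D_q\mathbf w\|_{H^{-1}}$ on $3B$, together with Poincar\'e's inequality for the test fields, gives
\[
\|\mathbf w-\mathbf c\|_{L^2(3B)}\le C\ell\,\|D_q\mathbf w\|_{L^2(3B)}+CL\,\|\Pi D_q\mathbf w\|_{L^2(3B)} .
\]
Inserting this in~\eqref{eq:cacc}, and using $e-\xi=\int_0^{\cdot}(v-\dot\xi)$, we find
\[
I_B\le CK^{-2}I_B^++CT^2\sum_{b\subset3B}\Big(X_b(t)+\int_0^TX_b(s)\,ds+\ell^d\,\Xi(t)\Big).
\]
Fix $K=K(d,\lambda,\Lambda)$ so that the first term is absorbed after taking $\ell^p$ norms. By~\eqref{eq:X} and~\eqref{eq:hole},
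\[
\mathsf M(t)\le\mathcal C\ell^{-\gamma/2}\Big(\mathsf M(t)+\int_0^T\mathsf M\Big)+\mathcal C\ell^dn^{1/p}\,\Xi(t),
\]
where $\mathcal C\lesssim1$ does not depend on $\ell$. Choose $\ell\lesssim1$ such that $\mathcal C\ell^{-\gamma/2}(1+T)\le\frac12$. Integrating in $t$ bounds $\int_0^T\mathsf M$, which is finite by~\eqref{eq:cellapriori}, and the claim follows. If this choice violates $K\ell\le N$, then $N\lesssim1$ and the claim follows directly from~\eqref{eq:cellapriori}.
\end{proof}

\subsection{Correctors without low frequencies}

\begin{lemma}\label{lem:gap}
For $1\le R\le N$ there are random fields $\tilde v_R,\tilde\sigma_R$ on $\Tor$ such that $\tilde v_R-\dot\xi$ is a gradient, $\tilde\sigma_R-\av\sigma$ is divergence--free, and neither of these differences has a Fourier mode $e^{i\kappa\cdot q}$ with $|\kappa|\le1/R$. They satisfy
\begin{equation}\label{eq:gap}
\av{j(\tilde v_R,\tilde\sigma_R-Ae)}+\av{|\tilde v_R-v|^2}\lesssim R^{-a}\,\Xi(t).
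\end{equation}
Moreover,
\begin{equation}\label{eq:phi}
\av{\phi^2}\lesssim N^{(2-a)_+}\,\Xi(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ collect the Fourier coefficients of $v(t)$ and $\sigma(t)$ with $|\kappa|\le1/R$. These are $k\le CnR^{-d}$ real numbers, each $\lesssim\sqrt\Xi$. Since $\Ex v$ and $\Ex\sigma$ are $\Z^d$--periodic, the coefficients with $\kappa\ne0$ have expectation zero. Apply Lemma~\ref{lem:pin} to the normalized $Y$, and set $(v^\sharp,\sigma^\sharp)=\sum_i\pi_i(v,\sigma)(Z^i)$.

If $w-\dot\xi$ is a gradient and $\zeta$ is divergence--free, then $\fint w\cdot\zeta=\dot\xi\cdot\fint\zeta$. So $\fint j(w,\zeta-Ae)$ is jointly convex on such pairs, and Lemma~\ref{lem:sens} gives
\[
\fint_\Tor j(v^\sharp,\sigma^\sharp-Ae)\lesssim n^{-1}k^{1-1/p}\|m\|_p\le CR^{-a}n^{-1/p}\|m\|_p .
\]
Now replace the low Fourier coefficients of $(v^\sharp,\sigma^\sharp)$ by $\Ex Y$. By~\eqref{eq:jpert}, this adds a term $\lesssim n^{-3}\Xi$. On the exceptional event use the constant pair $(\dot\xi,\av\sigma)$. By Lemma~\ref{lem:moment}, the infimum of $\fint j(w,\zeta-Ae)$ over pairs of the required form has expectation $\lesssim R^{-a}\Xi$.

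These pairs form a translate of a fixed separable Hilbert space. We take the first element of a fixed dense sequence which comes within $R^{-a}$ of the infimum. This choice is measurable in $(t,Z)$ and in any further parameter. The bound on $\tilde v_R-v$ follows from~\eqref{eq:four}, because $\int_\Tor(\tilde v_R-v)\cdot(\tilde\sigma_R-\sigma)=0$.

Finally, $v$ and $v-\tilde v_R$ have the same modes with $\frac1{2R}<|\kappa|\le\frac1R$. These modes therefore contribute $\lesssim R^{2-a}\Xi$ to $\av{\phi^2}$. The modes with $|\kappa|>1$ contribute $\lesssim\Xi$. Summing over dyadic $R$ gives~\eqref{eq:phi}.
\end{proof}

\section{Obtaining a rate of convergence}\label{sec:rate}

Until Section~\ref{sec:oneD}, we assume $d\ge2$ and $N<\infty$. For the solution $(E,S)$ associated with $\V_0$, write
\[
V=\dot E,\qquad\tau=S-AE,\qquad\xi=\av E=D_xy^0,\qquad\bar S=\av S .
\]
We take $S$ invariant under lattice shifts. Then $\bar S\perp D_x\HD$, and for almost every $x$ the pair $(E,S)$ solves the cell problem with history $\xi(\cdot,x)$. This defines $\Xi(t,x)$ and, through Lemma~\ref{lem:gap}, fields $\tilde V_R$ and $\tilde S_R$. Let $\rho(x)=\min\{1,\dist(x,\partial\Dom)\}$.

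\subsection{Regularity in the macroscopic variable}

\begin{lemma}\label{lem:layer}
There is $\beta=\beta(d,\lambda,\Lambda,\Dom,\GD)\in(0,1)$ such that, with $\mathcal B=CT^C\mathcal K$,
\begin{equation}\label{eq:layer}
\int_0^T\!\!\int_{\{\rho<r\}}\Xi\,dx\,dt\le\mathcal B_r:=\mathcal B\,r^\beta\qquad\text{for all }r>0 .
\end{equation}
Under {\rm(B)}, this holds for every $\beta\in(0,1)$, with $\mathcal B=C(\beta,T)\mathcal K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:apriori}, we need only consider small $r$.

\step1{General boundary conditions}
Let $\mathfrak n(x)=\int_0^T\av{|E|^2+|V|^2}$ and $c_1(x)=T+\|G(\cdot,x)\|^2_{H^1(0,T)}$. Let $u=y^0-\by$, and regard $\mathbf w=u+K_0\dot u$ as a function of $x$ with values in $L^2(0,T)$. Since $\av{S\cdot E}=\bar S\cdot\xi$ and $\av{S\cdot V}=\bar S\cdot\dot\xi$, the bounds~\eqref{eq:coercive} give
\[
\int_0^T\bar S\cdot D_x\mathbf w\ge c\,\mathfrak n-Cc_1,\qquad\int_0^T|\bar S|^2+|D_x\mathbf w|^2\le C(\mathfrak n+c_1).
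\]
Test with $\zeta^2(\mathbf w-\mathbf c)$, where $\zeta$ is a cut--off for a small ball $B$. Take $\mathbf c=0$ if the support of $\zeta$ meets $\GD$, and a local mean otherwise. The Sobolev--Poincar\'e inequality, which uses the thickness of $\GD$, yields
\[
\fint_B\mathfrak n\le C\Big(\fint_{CB}\mathfrak n^{d/(d+2)}\Big)^{(d+2)/d}+C\fint_{CB}c_1,
\]
with $\mathfrak n$ and $c_1$ extended by zero. Gehring's lemma~\cite[Chapter~V]{Gia} gives $\|\mathfrak n\|_{L^s}\le C(\|\mathfrak n\|_{L^1}+\|c_1\|_{L^s})$ for all $s>1$ close to $1$. By~\eqref{eq:apriori} and Sobolev embedding, this is at most $CT^C\mathcal K$. H\"older's inequality proves~\eqref{eq:layer} with $\beta=1-1/s$.

\step2{The geometries {\rm(B)}}
Here constants may depend on $T$. There is a smooth compactly supported vector field whose flow $\Phi_h$ has two properties for small $h>0$. First, $u\circ\Phi_h\in\HD$ whenever $u\in\HD$ is extended by zero. Second, each point with $\rho<ch$ is mapped outside $\Dom$ by $\Phi_h$ or by $\Phi_{-h}$. If $\GD=\partial\Dom$, take a uniformly transversal outward field. For a centred box clamped on the faces normal to $x_1$, take $(x_1,-x_2,\dots,-x_d)$ near $\overline\Dom$.

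Extend $\by$ to $\R^d$, extend $I=E-G$ and $F=\dot I$ by zero, and outside $\Dom$ choose $S\in\partial\psi(\dot G)+AG$. The operators $U_hF=(\det D\Phi_h)^{1/2}F\circ\Phi_h$ form a unitary group on $L^2(\Omega_N\times\R^d)^d$ which commutes with $A$. At each time, strong convexity gives
\[
\tfrac\lambda2\|(U_h-1)F\|^2\le\int\av{\psi(\dot G+U_hF)-\psi(\dot G+F)}+\big(AG+AI-S,(U_h-1)F\big).
\]
We estimate the terms on the right, up to factors whose time integrals are at most $C\mathcal K$.
\begin{itemize}[nosep]
\item The integral is $O(h)$ by a change of variables, since $\psi$ does not depend on $x$ and $\dot G+U_hF=(\dot G+F)\circ\Phi_h+O(h)$ in $L^2$.
\item The term with $AG$ equals $(A(U_{-h}-1)G,F)=O(h)$.
\item In $\Dom$, the term with $S$ is $O(h)$, since $U_hF$ is within $Ch\|F\|$ of $\V_0$.
\item Outside $\Dom$, $U_hF$ is supported within $Ch$ of $\partial\Dom$, where $\|S\|^2=O(h)$ by the trace inequality. Young's inequality absorbs this part.
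\end{itemize}
Let a subscript $K$ denote integration in time with weight $e^{-Kt}$. We have shown that
\[
\tfrac\lambda4\|(U_h-1)F\|_K^2\le g(h):=C\mathcal Kh+\big(AI,(U_h-1)F\big)_K .
\]
Now $2(U_h-1)-(U_{2h}-1)=-(U_h-1)^2$, and $\|\int_0^{\cdot}f\|_K\le\frac2K\|f\|_K$. Therefore
\[
2g(h)-g(2h)=-\big(A(U_{-h}-1)I,(U_h-1)F\big)_K\le\frac{8\Lambda}{\lambda K}\,g(h).
\]
For $K=K(\beta)$ large, $g(h)\le2^{-\beta}g(2h)$, so $g(h)\le C\mathcal Kh^\beta$. At each point of $\{\rho<ch\}$, one of $U_{\pm h}F$ vanishes. Hence the weighted integral of $|F|^2$ over this set is at most $2\|(U_h-1)F\|_K^2$. With the trace inequality for $G$, this proves~\eqref{eq:layer}.
\end{proof}

From now on we fix $\beta<1$ and $\mathcal B\ge\mathcal K$ satisfying~\eqref{eq:layer}. Let $\delta_wf=f(\cdot+w)-f$ denote a difference in $x$.

\begin{lemma}\label{lem:interior}
For $r\le1$ and $|w|\le cr$,
\[
\int_0^T\!\!\int_{\{r/4<\rho<4r\}}\av{\delta_w\tau\cdot\delta_wV+|\delta_wV|^2+|\delta_wE|^2}\lesssim\frac{|w|^2}{r^2}\,\mathcal B_r .
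\]
\end{lemma}

\begin{proof}
Let $\zeta=1$ on this layer, with support in $\{r/8<\rho<8r\}$ and $|D^k\zeta|\le Cr^{-k}$. The field $\zeta^2\delta_wV+\delta_w\dot y^0D(\zeta^2)$ and its translate by $w$ belong to $\V_0$. Hence
\[
\int_\Dom\zeta^2\av{\delta_wS\cdot\delta_wV}=-\int_\Dom\bar S\cdot\delta_{-w}\big(\delta_w\dot y^0D(\zeta^2)\big).
\]
By~\eqref{eq:cellapriori} and~\eqref{eq:layer}, the time integral of the right--hand side is
\[
\lesssim\frac{|w|}r\mathcal B_r^{1/2}\Big(\|\zeta\delta_wV\|+\frac{|w|}r\mathcal B_r^{1/2}\Big).
\]
On the left, the elastic part is a time derivative, and integrates to at least $-C\|\zeta\delta_wG(0)\|^2\ge-C|w|^2\mathcal K$. We conclude using $\delta_w\tau\cdot\delta_wV\ge\lambda|\delta_wV|^2$ and $\delta_wE=\delta_wG(0)+\int_0^t\delta_wV$.
\end{proof}

\subsection{General loading}

We prove that
\begin{equation}\label{eq:general}
\mathsf e(N)^2\lesssim\mathcal B\,N^{-\min\{\beta,\varsigma\}},\qquad
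\varsigma=\begin{cases}\frac a{a+1}&\text{in general},\\[1mm]\frac{2a}{a+2}&\text{if $D\psi$ is Lipschitz}.\end{cases}
\end{equation}
With Lemma~\ref{lem:layer} and~\eqref{eq:reduce}, this gives parts (i), (ii) and (iv) of Theorem~\ref{th:main} for $d\ge2$. Let $\eps$ be as in the definition of $\mathsf e(N)$. We may assume $\eps\le1$.

\step1{Choice of scales}
Take a partition of unity $(\chi_r)$ on $\Dom$, indexed by $r=1,\frac12,\frac14,\dots$, with $\chi_r$ supported in $\{r/2<\rho<2r\}$ and $|D\chi_r|\le C/r$. Write $\|\cdot\|_r$ for the $L^2$ norm over time, $\Omega_N$ and this layer. Sums run over $\eps\le r\le1$, and $\chi_0=1-\sum_r\chi_r$ is supported in $\{\rho<2\eps\}$. Define
\[
\eta_r=(\eps/r)^{\varsigma/2},\qquad R_r=\eta_r^{-2/a}\in[1,N],\qquad s_r=\eps R_r/r .
\]
Then $s_r=\eta_r^2$ in general, and $s_r=\eta_r$ in the Lipschitz case. Let $\varphi_r$ be an even mollifier in $x$ of radius $c\,\eta_rr$, with $c$ small. Set
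\[
V_r=\varphi_r*\tilde V_{R_r},\quad S_r=\varphi_r*\tilde S_{R_r},\qquad
V^\flat=\chi_0\dot\xi+\sum_r\chi_rV_r,\quad S^\flat=\chi_0\bar S+\sum_r\chi_rS_r .
\]
We have $\|V_r\|_r+\|S_r\|_r\lesssim\mathcal B_r^{1/2}$. Writing $V_r=\varphi_r*(\tilde V_{R_r}-V)+\varphi_r*V$, we deduce from~\eqref{eq:gap} and Lemma~\ref{lem:interior} that
\begin{equation}\label{eq:moll}
\|V_r-V\|_r\lesssim\eta_r\mathcal B_r^{1/2},\qquad
\|D_xV_r\|_r\lesssim\frac{\mathcal B_r^{1/2}}r,\qquad
\|D_xS_r\|_r\lesssim\frac{\mathcal B_r^{1/2}}{\eta_rr}.
\end{equation}
If $D\psi$ is Lipschitz, then~\eqref{eq:gap} also bounds $\tilde S_R-S$, and Lemma~\ref{lem:interior} also bounds $\delta_wS$. In that case the last estimate holds without the factor $\eta_r^{-1}$.

\step2{The constitutive law}
We claim that
\begin{equation}\label{eq:flat}
\int_0^T\!\!\int_\Dom\av{j(V^\flat,S^\flat-AE)}+\|V^\flat-V\|^2\lesssim\mathcal B_\eps+\sum_r\eta_r^2\mathcal B_r .
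\end{equation}
The set $\{\rho<2\eps\}$ contributes $\lesssim\mathcal B_\eps$. Elsewhere, \eqref{eq:moll} bounds the second term. In the first term we may replace $E$ by $\sum_r\chi_r\,\varphi_r*E$, by~\eqref{eq:jpert} and Lemma~\ref{lem:interior}. The arguments of $j$ are then the mean of
\[
(\tilde v,\tilde\tau)=(\tilde V_{R_r},\tilde S_{R_r}-AE)(x+w)
\]
under the probability measure $\chi_r(x)\varphi_r(w)\,dw$ on pairs $(r,w)$. Denote this mean by $\mathbf E$, and an independent copy by a prime. Convexity of $\psi$ and $\psi^*$ gives
\[
j(\mathbf E\tilde v,\mathbf E\tilde\tau)\le\mathbf E\,j(\tilde v,\tilde\tau)+\tfrac12\,\mathbf E\,(\tilde v-\tilde v')\cdot(\tilde\tau-\tilde\tau').
\]
The first term is controlled by~\eqref{eq:gap}.

For the second, let $\delta$ denote the difference between $x+w$ and $x+w'$. By orthogonality on $\Tor$, both $\av{(\tilde v-\tilde v')\cdot(\tilde S-\tilde S')}$ and $\av{\delta V\cdot\delta S}$ equal $\delta\dot\xi\cdot\delta\bar S$. Therefore
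\[
\av{(\tilde v-\tilde v')\cdot(\tilde\tau-\tilde\tau')}=\av{\delta V\cdot\delta\tau}+\av{(\delta V-\tilde v+\tilde v')\cdot A\,\delta E}.
\]
Only comparable $r$ and $r'$ occur, and $\delta V\cdot\delta\tau\ge0$. By Lemma~\ref{lem:interior} and~\eqref{eq:gap}, each term contributes $\lesssim\eta_r^2\mathcal B_r$ on the layer. This proves~\eqref{eq:flat}.

\step3{Compatibility and force balance}
Since the low frequencies are absent, inverting $\Delta_q$ gives
\[
V_r=\varphi_r*\dot\xi+D_q\phi_r,\qquad S_r=\varphi_r*\bar S+\dv_q\Sigma_r,
\]
with $\Sigma_r$ skew--symmetric. The linear maps $V_r\mapsto\phi_r$ and $S_r\mapsto\Sigma_r$ commute with $D_x$ and have norm at most $CR_r$ on $L^2(\Tor)$. Similarly, $\varphi_r*\dot\xi-\dot\xi=D_xf_r$ and $\varphi_r*\bar S-\bar S=\dv_xB_r$, where
\[
f_r=\varphi_r*\dot y^0-\dot y^0,\qquad
(B_r)_{ik}=\int\!\!\int_0^1\varphi_r(w)\big(w_k\bar S_i-w_i\bar S_k\big)(x+sw)\,ds\,dw .
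\]
Here $\|B_r\|_r\lesssim\eta_rr\mathcal B_r^{1/2}$. Since $\varphi_r$ is even, Lemma~\ref{lem:interior} gives $\|f_r\|_r\lesssim\eta_r^2r\mathcal B_r^{1/2}$. Now define
\[
\hat u=\sum_r\chi_r(f_r+\eps\phi_r),\qquad\hat V=\dot\xi+D^\eps\hat u,\qquad
\hat S=\bar S+\dv^\eps\sum_r\chi_r(B_r+\eps\Sigma_r).
\]
The potentials are compactly supported in $\Dom$ and the second is skew--symmetric, so Lemma~\ref{lem:stab} applies. We have $\hat V=V^\flat+\sum_rg_r$ and $\hat S=S^\flat+\sum_rg_r'$, where
\[
g_r=(f_r+\eps\phi_r)D\chi_r+\eps\chi_rD_x\phi_r,\qquad
g_r'=(B_r+\eps\Sigma_r)D\chi_r+\eps\chi_r\dv_x\Sigma_r .
\]
By~\eqref{eq:moll} and the value of $s_r$, in both cases
\[
\|g_r\|_r+\|\hat u\|_r\lesssim s_r\mathcal B_r^{1/2},\qquad\|g'_r\|_r\lesssim\eta_r\mathcal B_r^{1/2}.
\]
By~\eqref{eq:jpert}, or its quadratic version in the Lipschitz case, each layer adds $\lesssim\eta_r^2\mathcal B_r$ to the bound~\eqref{eq:flat}. Lemma~\ref{lem:stab} gives
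\[
\Err_{\eps,N}^2\lesssim\mathcal B\Big(\eps^\beta+\sum_r(\eps/r)^\varsigma r^\beta\Big)\lesssim\mathcal B\,\eps^{\min\{\beta,\varsigma\}},
\]
which is~\eqref{eq:general}.\qed

\subsection{Affine loading}

We prove Theorem~\ref{th:main}(iii) for $d\ge2$, allowing constants to depend on $T$ and $\by$. Now $D_x\by=\xi(t)$, and we may take for $(E,S)$ the solution $(e,\sigma)$ of the cell problem, which does not depend on $x$. Then $\hat S=\sigma$ belongs to $\V_\eps^\perp$, and it only remains to correct the boundary values of $\phi$.

Fix $t$ and the shift $q_0$, and regard $U=q_0+\eps^{-1}\Dom$ as a subset of $\Tor$. Set
\[
\mathcal J(t)=N^{-d}\,\Ex\min_{u\in H^1_0(U)}\int_Uj(\dot\xi+D_qu,\tau)+\eps^2u^2\,dq .
\]
The minimizer is unique, hence measurable in $(t,Z,q_0)$. After rescaling, it can serve as $[\hat u]_\eps$ in Lemma~\ref{lem:stab}. Since $j(w,\tau)\ge\frac\lambda2|w-v|^2$, any bound on $\int_0^T\mathcal J$ that is uniform in $q_0$ and $\eps$ bounds $\mathsf e(N)^2$ up to a constant.

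Under (G), take $u=\phi\min\{1,\dist(\cdot,\partial U)\}$. The gap $j$ vanishes outside $CN^{d-1}$ cells, so invariance and~\eqref{eq:phi} give $\mathcal J\lesssim\Xi/N$, as required.

For a general law we set $\alpha=\min\{\frac12,\frac d{d+3}\}$ and use $p=2$. We modify the medium so as to make $\phi$ small near $\partial U$. Distant cells carry little information about these boundary values, so few of them need to be changed.

\step1{Localization}
Let
\[
\Gamma_N=1+\max_{N'\le N}(N')^{2\alpha}\mathsf e(N')^2,\qquad
\mathsf a(t,W)=\Ex\int_Q\big|v-\Ex[v\mid Z_z,\ |z|_\infty\le W]\big|^2dq .
\]
If $W\in[L_0,N]$ is a power of two, then $\dot E^{L_0/W}$ depends only on cells within distance $W$ of $q$. By~\eqref{eq:cauchy} and the remark preceding it, $\|\dot E^{L_0/W}-v\|\le2\sum_{W\le N'\le N}\mathsf e(N')$. Conditional expectation is an orthogonal projection, so for all $0<W\le N$,
\begin{equation}\label{eq:local}
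\int_0^T\mathsf a(t,W)\,dt\le C\,\Gamma_NW^{-2\alpha}.
\end{equation}

\step2{A noisy observation of the boundary values}
Let $\ell\le N/2$ be a power of two. For dyadic $r\in[\ell,N/2]$, let $\mathcal I_r$ be the set of dyadic cubes of side $r$ within distance $\ell$ of $\partial U$. There are at most $C(N/r)^{d-1}$ of them. For such a cube $b$, with parent $\hat b$, set
\[
F_b(Z)=\frac1{\ell\sqrt\Xi}\Big(\fint_b\phi-\fint_{\hat b}\phi\Big),\qquad Y_b=F_b(Z)+\mathcal G_b,
\]
where the $\mathcal G_b$ are standard Gaussians, independent of each other and of $Z$. By invariance, $\Ex Y_b=0$.

For $C\ell\le W\le N$, split $Z=(Z_{\rm near},Z_{\rm far})$ according to whether $\dist_\infty(z,\partial U)\le W$. Let $\mathsf I$ denote mutual information and $\mathsf h$ differential entropy. The two parts are independent, and Gaussians maximize entropy for a given variance. Hence
\[
\mathsf I(Y;Z_{\rm far})\le\mathsf I(Y;Z_{\rm far}\mid Z_{\rm near})=\mathsf h(Y\mid Z_{\rm near})-\mathsf h(\mathcal G)\le\frac12\sum_b\log\big(1+\Ex\operatorname{Var}(F_b\mid Z_{\rm near})\big).
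\]
Each summand is $\lesssim1$ by~\eqref{eq:cellapriori}. If $b\in\mathcal I_r$ and $r\le cW$, all cells within distance $W/2$ of $\hat b$ are near. Poincar\'e's inequality on $\hat b$ then bounds the expected variance by $C(r/\ell)^2\mathsf a(t,W/2)/\Xi$. Using the second bound for $r\le R$ and the first for $r>R$, where $1\le R\le cW$, we get
\begin{equation}\label{eq:info}
\mathsf I(Y;Z_{\rm far})\lesssim N^{d-1}\Big(R^{1-d}+\ell^{-2}R^{(3-d)_+}\,\frac{\mathsf a(t,W/2)}{\Xi(t)}\Big).
\end{equation}

\step3{Marton's coupling}
Order the cells by decreasing distance to $\partial U$. Let $f_z(\cdot\mid Y,Z_{<z})$ be the conditional density of $Z_z$ with respect to its own law, and let $\mathsf D_z=\Ex\int f_z\log f_z$. By the chain rule, $\sum_{z\ \rm far}\mathsf D_z=\mathsf I(Y;Z_{\rm far})$.

Let $Y'$ be a copy of $Y$ independent of $Z$. We build $Z'$ cell by cell. With $f=f_z(\cdot\mid Y',Z'_{<z})$, keep $Z_z'=Z_z$ with probability $\min\{1,f(Z_z)\}$. Otherwise, draw $Z_z'$ with density proportional to $(f-1)_+$. Since $Z_z$ is independent of $(Y',Z'_{<z})$, the pair $(Y',Z')$ has the law of $(Y,Z)$.

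We have $(1-f)_+^2\le2(f\log f-f+1)$, and $\Ex m_z^2\lesssim\Xi^2$ by Lemma~\ref{lem:moment} and invariance. Therefore
\[
\Ex\big[m_z(Z)\mathbf 1_{Z_z\ne Z_z'}\big]=\Ex\big[m_z(Z)(1-f(Z_z))_+\big]\lesssim\Xi\,\min\{1,\mathsf D_z^{1/2}\}.
\]
At most $CWN^{d-1}$ cells lie within distance $2W$ of $\partial U$. Apply the Cauchy--Schwarz inequality and~\eqref{eq:info} in each dyadic shell $W<\dist_\infty(z,\partial U)\le2W$, with a value $R=R_W$. This gives
\begin{equation}\label{eq:cost}
\begin{gathered}
\Ex\sum_zm_z\mathbf 1_{Z_z\ne Z_z'}\lesssim N^{d-1}\mathcal R(t),\\
\mathcal R=\ell\,\Xi+\sum_W\Big(\Xi\,\big(WR_W^{1-d}\big)^{1/2}+\frac1\ell\big(WR_W^{(3-d)_+}\,\Xi\,\mathsf a(t,W/2)\big)^{1/2}\Big).
\end{gathered}
\end{equation}

\step4{Conclusion}
Set $\tilde\phi=\Ex[\phi(Z')\mid Z]$. By convexity, \eqref{eq:four}, Lemma~\ref{lem:sens} and~\eqref{eq:cost},
\[
\Ex\int_\Tor j(\dot\xi+D_q\tilde\phi,\tau)\le\Ex\int_\Tor j(v',\tau)\le\Ex\int_\Tor j(v',\sigma'-Ae)\lesssim N^{d-1}\mathcal R .
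\]
Since $Y'$ is centred and independent of $Z$, we have $\Ex[F_b(Z')\mid Z]=\Ex[F_b(Z')-Y_b'\mid Z]$. This has mean square at most $1$. Summing over the ancestors of a cube $b\in\mathcal I_\ell$ gives $\Ex|\fint_b\tilde\phi|^2\lesssim\ell^2\Xi$. Also $\Ex\fint_b|D_q\tilde\phi|^2\le\Ex\fint_b|D_q\phi|^2\lesssim\Xi$, so $\Ex\fint_b\tilde\phi^2\lesssim\ell^2\Xi$.

Take $u=\tilde\phi\min\{1,\dist(\cdot,\partial U)/\ell\}$. The cubes of $\mathcal I_\ell$ contribute $\lesssim\ell N^{d-1}\Xi$ to the expected gap. By~\eqref{eq:phi} and $a\ge1$, the term $\eps^2u^2$ contributes $\lesssim N^{d-1}\Xi$. Hence $\mathcal J\lesssim\mathcal R/N$, and $\mathsf e(N)^2\lesssim N^{-1}\int_0^T\mathcal R$.

We now use~\eqref{eq:local}. If $d\ge3$, take $\ell=1$ and $R_W=cW$, which gives $\int_0^T\mathcal R\lesssim\Gamma_N^{1/2}$. If $d=2$, take $\ell\simeq N^{1/5}$ and $R_W\simeq W^{3/5}$, which gives
\[
\int_0^T\mathcal R\lesssim N^{1/5}+\sum_W\big(W^{1/5}+\Gamma_N^{1/2}W^{2/5}N^{-1/5}\big)\lesssim N^{1/5}\,\Gamma_N^{1/2}.
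\]
In both cases $N^{2\alpha}\mathsf e(N)^2\lesssim\Gamma_N^{1/2}$ for every $N$. Thus $\Gamma_N\lesssim\Gamma_N^{1/2}$, that is, $\Gamma_N\lesssim1$. We conclude by~\eqref{eq:reduce}.\qed

\subsection{The one--dimensional case}\label{sec:oneD}

Let $d=1$ and $N=\infty$. By ergodicity, the homogenized stress $S$ depends only on $t$. Thus $E$ solves the ordinary differential equation $\dot E=D\psi^*(S-AE)$, with $E(0)=D_x\by(0,x)$. The function $D\psi^*$ is monotone and Lipschitz, and vanishes at $0$. So $\dot E$ depends on $\omega$ only through $(Z_0,q)$, is a uniformly Lipschitz function of $E(0)$, and satisfies $|\dot E|\le C(|E(0)|+|S(t)|+\int_0^T|S|)$.

Let $\Theta(x)=\int_0^x[\dot\theta]_\eps$. Given $q$, this is a sum of $O(1/\eps)$ independent terms of size $O(\eps)$. Its conditional mean is $\int_0^xg(t,x',q+x'/\eps)\,dx'$, where $g$ is periodic with mean zero in its last variable and $|\partial_{x'}g|\le C|D_x^2\by(0,x')|$. This mean is $O(\eps)$, by an integration by parts. Hence
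\[
\sup_x\Ex\int_0^T\Theta(x)^2\,dt\le CT^C\mathcal K\,\eps .
\]
Apply Lemma~\ref{lem:stab} with $\hat S=S$ and $[\hat u]_\eps=\Theta(x)-x\Theta(1)$. Since $[\hat V-\dot E]_\eps=-\Theta(1)$, the bound~\eqref{eq:jpert} gives $\Err_\eps^2\le CT^C\mathcal K\eps^{1/2}$. This completes the proof of Theorem~\ref{th:main}.\qed

\subsection{A lower bound from the boundary layer}

We prove Theorem~\ref{th:lower}(ii), with $N=\infty$. The corrector does not depend on $x$. Choose $t$, $i$ and $f\in H^1(\Omega)$ with $\Ex[f\theta_i(t)]\ne0$, and choose $k\ne i$. With $g=(1-x_k/\eps)_+$, set
\[
F=D_k^\eps(gf)\,\mathrm e_i-D_i^\eps(gf)\,\mathrm e_k .
\]
Then $[F]_\eps$ is divergence--free, so $F$ is orthogonal to $E^\eps(t)-\xi(t)$. Also $\|F\|_{L^2(\Omega\times\Dom)}\le C\eps^{-1/2}$.

Since $\theta(t)$ is potential, $\Ex[(D_\omega f)_k\theta_i-(D_\omega f)_i\theta_k]=0$. Hence $(F,\theta(t))=\Ex[f\theta_i(t)]\int_\Dom\partial_kg=-\Ex[f\theta_i(t)]$. It follows that
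\[
c\,\eps^{1/2}\le\|E^\eps(t)-\xi(t)-\theta(t)\|_{L^2(\Omega\times\Dom)}\le T^{1/2}\Err_\eps ,
\]
which is the claim.\qed

\section{Uniformity under slow loading}\label{sec:slow}

We prove Theorem~\ref{th:slow}. In the slow time variable, both the oscillating and the homogenized problems take the form
\[
E_\delta(0)=0,\quad E_\delta-G\in\V,\quad S_\delta=\delta\nu\dot E_\delta+\tau_\delta+AE_\delta\in\V^\perp,\quad
|\tau_\delta|\le\mu,\quad\tau_\delta\cdot\dot E_\delta=\mu|\dot E_\delta|,
\]
on $\Omega\times\Dom$, with $\V=\V_\eps$ or $\V=\V_0$. Constants may depend on $\by$, but not on $\delta$ or $\V$.

\step1{A bound on the strain rate}
Extend $G$ to an $H^2$ function of $t\ge0$ which is constant for $t\ge\frac32$, and solve on $[0,2]$. Extend the solution by zero to $t<0$, and let $\nabla_hf=(f(t)-f(t-h))/h$. Pointwise, $\nabla_h\tau_\delta\cdot\dot E_\delta\ge0$. By the Cauchy--Schwarz inequality, $\int_0^2(\nu\nabla_h\dot E_\delta,\dot E_\delta)\ge0$. Hence, with norms in $L^2((0,2)\times\Omega\times\Dom)$,
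\[
\int_0^2(A\nabla_hE_\delta,\dot E_\delta)\le\int_0^2(\nabla_hS_\delta,\dot E_\delta)=\int_0^2(\nabla_hS_\delta,\dot G)\le\|S_\delta\|\,\|\ddot G\|\le C(1+\|\dot E_\delta\|).
\]
Letting $h\to0$ gives $\|\dot E_\delta\|\le C$.

\step2{Comparison of loading speeds}
For $\delta\le\delta'$, monotonicity gives
\[
\frac12\frac d{dt}\big(A(E_\delta-E_{\delta'}),E_\delta-E_{\delta'}\big)\le-\big(\nu(\delta\dot E_\delta-\delta'\dot E_{\delta'}),\dot E_\delta-\dot E_{\delta'}\big).
\]
By Step~1, therefore,
\begin{equation}\label{eq:delta}
\sup_t\|E_\delta-E_{\delta'}\|^2_{L^2(\Omega\times\Dom)}\le C\delta' .
\end{equation}
As $\delta\to0$, $E_\delta$ thus converges uniformly to some $E_0$, and $\dot E_\delta$ converges weakly to $\dot E_0$. By lower semicontinuity, $\dot E_0$ minimizes $\int_0^1\!\int_\Dom\av{\mu|V|+AE_0\cdot V}$ over $V\in\dot G+L^2(0,1;\V)$. This is problem~\eqref{eq:P} with $\nu=0$.

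\step3{Conclusion}
Take $T=1/\delta$, so that $\mathcal K\le C/\delta$. The constants in~\eqref{eq:general}, in the first part of Lemma~\ref{lem:layer} and in Section~\ref{sec:oneD} grow polynomially in $T$. The error in Theorem~\ref{th:slow} is therefore at most $C\delta^{-C_1}\eps^{\alpha_0}$, where $C_1$ and $\alpha_0>0$ do not depend on $\delta$.

Let $\delta'=\eps^{\alpha_0/(C_1+1/2)}$. For $\delta\ge\delta'$, the error is at most $C\sqrt{\delta'}$. For $0\le\delta<\delta'$, we apply~\eqref{eq:delta} to both problems and obtain the same bound. This proves the theorem with $\alpha=\alpha_0/(2C_1+1)$.\qed

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{Alex} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.}, 25, 1997.
\bibitem{AFK} S.~Armstrong, S.~Ferguson and T.~Kuusi. Homogenization, linearization and large-scale regularity for nonlinear elliptic equations. arXiv:1805.00467.
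\bibitem{AM} S.~N. Armstrong and J.-C. Mourrat. Lipschitz regularity for elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.}, 219, 2016.
\bibitem{AS} S.~N. Armstrong and C.~K. Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.
\bibitem{CG} N.~Clozeau and A.~Gloria. Quantitative nonlinear homogenization: control of oscillations. arXiv:2104.04263.
\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. \emph{Arch. Ration. Mech. Anal.}, 242, 2021.
\bibitem{Gia} M.~Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto. Quantitative estimates in stochastic homogenization for correlated coefficient fields. \emph{Anal. PDE}, 14, 2021.
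\bibitem{HJNSV} S.~Haberland, P.~Jaap, S.~Neukamm, O.~Sander and M.~Varga. Representative volume element approximations in elastoplastic spring networks. arXiv:2209.12509.
\bibitem{Heida} M.~Heida. Stochastic homogenization of rate-independent systems and applications. \emph{Contin. Mech. Thermodyn.}, 29, 2017.
\bibitem{HN} M.~Heida and S.~Nesenenko. Stochastic homogenization of rate-dependent models of monotone type in plasticity. arXiv:1701.03505.
\bibitem{HNV} M.~Heida, S.~Neukamm and M.~Varga. Stochastic homogenization of $\Lambda$-convex gradient flows. arXiv:1905.02562.
\bibitem{HS} M.~Heida and B.~Schweizer. Stochastic homogenization of plasticity equations. \emph{ESAIM Control Optim. Calc. Var.}, 24, 2018.
\bibitem{HLL} T.~Hudson, F.~Legoll and T.~Leli\`evre. Stochastic homogenization of a scalar viscoelastic model exhibiting stress--strain hysteresis. \emph{ESAIM Math. Model. Numer. Anal.}, 54(3):879--928, 2020. arXiv:1802.05549.
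\bibitem{Mar} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 6, 1996.
\bibitem{Mau} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}, 1, 1991.
\bibitem{NV} S.~Neukamm and M.~Varga. Stochastic unfolding and homogenization of spring network models. \emph{Multiscale Model. Simul.}, 16, 2018.
\bibitem{Sav} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152, 1998.
\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.
\bibitem{Vis} A.~Visintin. Homogenization of the nonlinear Kelvin--Voigt model of viscoelasticity and of the Prager model of plasticity. \emph{Contin. Mech. Thermodyn.}, 18, 2006.
\end{thebibliography}
\end{document}
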